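\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\G}{{\rm G}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\mm}{{\rm m}}
\newcommand{\la}{\lambda}
\newcommand{\vl}{\vec\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\xX}{\mathscr X}
\newcommand{\xM}{\mathscr M}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gt}{\mathfrak t}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
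\newcommand{\bP}{\mathbb P}

\begin{document}

\title{Gerbe 2-isomorphisms versus Verlinde numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two conjectures of Suszek, which relate fusion 2-isomorphisms at junctions of maximally symmetric WZW defects to Verlinde numbers, are decided for every compact simple 1-connected Lie group and every valence. A 2-isomorphism is shown to exist on some orbit precisely when the Verlinde number is non-zero after every sufficiently large rescaling of the weights and the level. Its existence always forces the Verlinde number itself to be non-zero if and only if the group is $\SU(n)$, or the group is $\Sp(2)$ and the valence is at most four. Counting orbits gives all Verlinde numbers only for trivalent $\SU(2)$ junctions.
\end{abstract}

\maketitle

\section{Introduction}

The maximally symmetric defects of the Wess--Zumino--Witten (WZW) $\sigma$-model, with a compact simple 1-connected Lie group $\G$ as the target, have two descriptions. In the quantum theory, they are labelled by integrable weights, and their junctions are counted by Verlinde numbers. In the lagrangean theory, they are bi-branes of the WZW gerbe \cite{FSW}, and a junction requires a gerbe 2-isomorphism \cite{RS1}. For $\G=\SU(2)$ and three defect lines, Runkel and Suszek \cite{RS2} proved that the 2-isomorphism exists exactly when the Verlinde number is non-zero ({\it cp.}\ \cite{DW} for a recent target-space treatment of defect fusion). For general $\G$, Suszek \cite{S1,S2} showed that a curvature condition confines the 2-isomorphisms to $\Ad_\G$-orbits, and he proposed two conjectures about the orbits which carry them.

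To state these, fix a level $k\geq1$ and a tuple $\vl=(\la_1,\dots,\la_\nu)$ of $\nu\geq 3$ weights integrable at level $k$. Let $\cC_\la$ be the conjugacy class of $\exp(\la/k)$, let
\[
\xX_k(\vl)=\{\,g\in\cC_{\la_1}\times\cdots\times\cC_{\la_\nu}\ |\ g_1g_2\cdots g_\nu=e\,\}
\]
be the junction geometry, and let $N_k(\vl)$ be the dimension of the space of genus-zero conformal blocks. Call an $\Ad_\G$-orbit in $\xX_k(\vl)$ \emph{admissible} if it carries a fusion 2-isomorphism. Up to dualising the last weight, the conjectures of \cite[Sec.\,4]{S2} read:
\begin{itemize}
\item[(C1)] If $\xX_k(\vl)$ contains an admissible orbit, then $N_k(\vl)\neq0$.
\item[(C2)] If $N_k(\vl)\neq0$, then the number of admissible orbits is $N_k(\vl)$.
\end{itemize}
This note first determines what the 2-isomorphisms do detect, and then decides both conjectures.

\begin{Thm}\label{thm:crit}
For all $\G,\,k$ and $\vl$, the following are equivalent:
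\begin{enumerate}
\item[(i)] $\xX_k(\vl)$ contains an admissible orbit;
\item[(ii)] $N_{mk}(m\vl)\neq0$ for all sufficiently large integers $m$;
\item[(iii)] $N_{mk}(m\vl)\neq0$ for two coprime positive integers $m$.
\end{enumerate}
They hold whenever $N_k(\vl)\neq0$. If they hold, then either $\xX_k(\vl)$ is a single orbit and $N_k(\vl)=1$, or there is a continuum of admissible orbits.
\end{Thm}

\begin{Thm}\label{thm:class}
Fix $\G$ and $\nu\geq3$.
\begin{enumerate}
\item {\rm (C1)} holds for all levels and weights if and only if $\G=\SU(n)$, or $\G=\Sp(2)\cong\Spin(5)$ and $\nu\leq4$.
\item {\rm (C2)} holds for all levels and weights if and only if $\G=\SU(2)$ and $\nu=3$.
\end{enumerate}
\end{Thm}

Theorem \ref{thm:crit} turns (C1) into a saturation problem. For $\SU(n)$, that problem was solved by Belkale \cite{Bel}. Outside type A, saturation is known to fail already for tensor products of $\Sp(2)$ and $\G_2$, which were described by Kapovich and Millson \cite{KM}. A mere failure of saturation does not contradict (C1), however, because the gerbe also detects obstructions coming from stabilisers. These account for all failures for $\Sp(2)$ with $\nu\leq4$. For every remaining group we construct trivalent junctions with no such obstruction and no conformal blocks. The groups $\Spin(2n)$, $n\geq4$, are included, although their tensor products are saturated according to the preprint \cite{OAI}. There is no conflict, as two of our three weights grow with the level.

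\section{A character for the junction}\label{sec:char}

Let $\bT\subset\G$ be a maximal torus with Lie algebra $\gt$. We identify $\gt$ with its dual by the invariant product in which long roots have squared length 2. The coroot, root and weight lattices then satisfy $Q^\vee\subset Q\subset P\subset\gt$. We normalise $\exp$ so that its kernel on $\gt$ is $Q^\vee$, and write $(\exp\zeta)^\mu={\rm e}^{2\pi{\rm i}(\mu,\zeta)}$. The highest root is $\theta$, and $V_\mu$ is the irreducible module of highest weight $\mu$.

The level-$k$ gerbe $\cG$, of curvature $\chi$, has a trivialisation over each $\cC_\la$. Put $X=\cC_{\la_1}\times\cdots\times\cC_{\la_{\nu-1}}$, let $\mm:X\to\G$ be the product map, and let $\cC'=\cC_{\la_\nu^*}$ be the class of $g_\nu^{-1}$. The multiplicative structure on $\cG$ combines the trivialisations over the factors of $X$ into a trivialisation of $\mm^*\cG$, with a 2-form $\omega$. Over $\xX_k(\vl)\cong\mm^{-1}(\cC')$ there is a second trivialisation, pulled back from $\cC'$, where it has a 2-form $\omega'$. A \emph{fusion 2-isomorphism} on an orbit is a connection-preserving 2-isomorphism between the restrictions of these two trivialisations \cite{RS2,S2}.

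The forms $\omega'$ and $\omega$ are the quasi-Hamiltonian 2-forms of a conjugacy class and of a fusion product of such classes \cite{AMM}. They are invariant, and the generator of conjugation by $\exp(t\zeta)$ satisfies
\begin{equation}\label{eq:moment}
\imath_\zeta\chi=-{\rm d}\kappa_\zeta\,,\qquad\imath_\zeta\omega'=\kappa_\zeta|_{\cC'}\,,\qquad\imath_\zeta\omega=\mm^*\kappa_\zeta\,.
\end{equation}
Here $\kappa_\zeta=\pm\pi k\,(\zeta,g^{-1}{\rm d}g+{\rm d}g\,g^{-1})$, with a sign that depends on conventions only. In particular $\omega=\mm^*\omega'$ on every orbit, so the two trivialisations differ there by a flat line bundle. Let $Z_g\subset\G$ be the stabiliser of $g\in\xX_k(\vl)$. As $\G$ is 1-connected, the orbit has fundamental group $\pi_0(Z_g)$, and the holonomy of the flat bundle is a character $\eta_g:Z_g\to{\rm U}(1)$. \emph{The orbit is admissible if and only if $\eta_g=1$.}

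Let $z\in Z_g$. After a conjugation, we may assume $z\in\bT$. The centraliser $H$ of $z$ is connected and contains $\bT$ and all the $g_i$, so $g_i=h_i\exp(\xi_i)h_i^{-1}$ with $h_i\in H$ and $\xi_i\in\gt$. Since $Q^\vee\to\pi_1(H)$ is onto, we may shift $\xi_1$ by an element of $Q^\vee$ so that
\begin{equation}\label{eq:lift}
\prod_{i=1}^\nu\,\widetilde h_i\,\widetilde\exp(\xi_i)\,\widetilde h_i^{-1}=e\qquad\text{in the universal cover }\widetilde H\,.
\end{equation}
Each $\xi_i$ is an affine Weyl conjugate of $\la_i/k$, so $k\xi_i\in P$.

\begin{Prop}\label{prop:eta}
Up to an overall inversion, $\eta_g(z)=z^{k(\xi_1+\cdots+\xi_\nu)}$.
\end{Prop}

\begin{proof}
Let $\gamma$ be a loop in the orbit. Choose chains $D$ in $X$, $D'$ in $\cC'$ and $B$ in $\G$ with $\partial D=\gamma$, $\partial D'=\mm(\gamma)$ and $\partial B=\mm(D)-D'$. The holonomy of $\cG$ along $\partial B$ can be computed from its curvature or from the two trivialisations. Comparing the results shows that the flat bundle has holonomy ${\rm e}^{\pm{\rm i}I}$ along $\gamma$, where
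\[
I=\int_D\omega-\int_{D'}\omega'-\int_B\chi\,.
\]
Write $z=\exp\zeta$ with $\zeta\in\gt$. For a chain $c$ fixed pointwise by $z$, let $\Sigma c$ be the chain swept out by conjugation with $\exp(t\zeta)$, $t\in[0,1]$. Then $\partial\Sigma c=-\Sigma\partial c$, and $\int_{\Sigma c}\alpha=\int_c\imath_\zeta\alpha$ for every invariant form $\alpha$. If $c$ is fixed by $\bT$, then $\Sigma c$ is degenerate. The class of $z$ is represented by $\gamma=\Sigma\{g\}$.

Joining each $h_i$ to $e$ within $H$ gives a path $c$ in $X$ from $(g_i)_{i<\nu}$ to $(\exp\xi_i)_{i<\nu}$, and a path $c'$ in $\cC'$ from $g_\nu^{-1}$ to $\exp(-\xi_\nu)$. Let $\ell$ be the image in $\bT$ of the segment from $\xi_1+\cdots+\xi_{\nu-1}$ to $-\xi_\nu$. By \eqref{eq:lift}, the loop $\mm(c)+\ell-c'$ bounds a 2-chain $b$ in $H$. We may thus take $D=\Sigma c$, $D'=\Sigma c'$ and $B=-\Sigma b$. Now \eqref{eq:moment} and Stokes' theorem give
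\[
I=\int_{\mm(c)}\kappa_\zeta-\int_{c'}\kappa_\zeta-\int_{\partial b}\kappa_\zeta=-\int_\ell\kappa_\zeta=\pm2\pi k\,(\xi_1+\cdots+\xi_\nu,\zeta)\,.\qedhere
\]
\end{proof}

Taking $z$ central, we see that an admissible orbit can exist only if
\begin{equation}\label{eq:root}
\la_1+\cdots+\la_\nu\in Q\,.
\end{equation}

\section{The Trichotomy: None, One or a Continuum}\label{sec:crit}

We compare $\eta_g$ with the line bundle whose sections are the conformal blocks. Mark points $p_1,\dots,p_\nu$ on $\bP^1$, each with a local coordinate $w$. For rational $\xi\in\gt$, let $\mathcal P_\xi\subset\G_\bC((w))$ be the corresponding parahoric subgroup. Let $\gM$ be the stack of parahoric torsors of types $\la_i/k$, {\it i.e.}, the quotient by $\prod_i\mathcal P_{\la_i/k}$ of the moduli of $\G_\bC$-bundles with formal frames at the $p_i$.

Let $\mathcal D$ be the positive generator of the Picard group of the stack of $\G_\bC$-bundles. Twisting $\mathcal D^k$ by the characters of level $k$ and $\bT$-weight $\la_i$ of the centrally extended groups $\mathcal P_{\la_i/k}$ gives a line bundle $\cL$ on $\gM$. If $\la_i/k$ is replaced by an affine Weyl conjugate $\xi_i$, and $\la_i$ by $k\xi_i$, the pair $(\gM,\cL)$ changes by an isomorphism. We use the following known results.

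\begin{Fact}\label{fact}\leavevmode
\begin{enumerate}
\item The stack $\gM$ is smooth and irreducible, and $\dim H^0(\gM,\cL^m)=N_{mk}(m\vl)$ for $m\geq1$ \cite{LS,Tel,BP}.
\item Restriction to the open semistable substack $\gM^{ss}$ is an isomorphism on $H^0(\cL^m)$. If $\gM^{ss}\neq\emptyset$, it has a good moduli space $\pi:\gM^{ss}\to\xM$, which is an irreducible projective variety, and $\cL^r\cong\pi^*\mathcal A$ for some $r\geq1$ and some ample $\mathcal A$ \cite[Secs.\,8--9]{Tel}, \cite{BS}.
\item For $g\in\xX_k(\vl)$, let $E_g$ be the parahoric extension of the unitary flat bundle with monodromies $g_i$. The map $g\mapsto E_g$ is a bijection from the orbits in $\xX_k(\vl)$ to the closed points of $\gM^{ss}$, hence to the points of $\xM$. The group ${\rm Aut}(E_g)$ is the complexification of $Z_g$ \cite{BS,BBP}.
\end{enumerate}
\end{Fact}

Recall that for a good moduli space the functor $\pi_*$ is exact and preserves coherence, and that $\pi_*\mathcal O=\mathcal O$ \cite{Alp}.

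\begin{Lem}\label{lem:fibre}
The group $Z_g$ acts on the fibre of $\cL$ at $E_g$ by the character $\eta_g^{\pm1}$.
\end{Lem}

\begin{proof}
Elements of finite order are dense in $Z_g$, so let $z\in Z_g$ have finite order. Choose $H$ and the $\xi_i$ as in Section \ref{sec:char}. The flat bundle reduces to $H$. Near $p_i$, multiply a flat frame of monodromy $\exp\xi_i$ by $w^{-\xi_i}$ to make it single-valued. These frames extend the flat bundle to a holomorphic $H_\bC$-bundle $F$ on $\bP^1$. The topological type of $F$ in $\pi_1(H)$ is given by the product in \eqref{eq:lift}, so $F$ is topologically trivial. In the presentation of $\gM$ by the groups $\mathcal P_{\xi_i}$, the framed bundle $F$ represents $E_g$.

Being central in $H$, the element $z$ acts on every $H_\bC$-bundle, and it changes each frame by the constant loop $z$. Its action on the fibre of $\cL$ is therefore a product of two factors. The twist contributes $z^{\pm k(\xi_1+\cdots+\xi_\nu)}$. The other factor is the scalar by which $z$ acts on $\mathcal D^k$ at the $\G_\bC$-bundle induced by $F$. This scalar is a root of unity whose order divides that of $z$, so it is constant on the connected stack of topologically trivial $H_\bC$-bundles. At the trivial bundle it equals 1, because $\G_\bC$ has no non-trivial characters. Proposition \ref{prop:eta} completes the proof.
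\end{proof}

The rest is a descent argument of a kind familiar from geometric invariant theory.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $f$ be a non-zero section of $\cL^m$. Then $f^r$ descends to a non-zero section of $\mathcal A^m$, which is non-vanishing on a dense open set $U_m\subset\xM$. If $\pi(E_g)\in U_m$, then $f(E_g)$ is a non-zero vector fixed by $Z_g$, so $\eta_g^m=1$ by Lemma \ref{lem:fibre}. Any two of the sets $U_m$ intersect. Hence (iii) implies (i), and the case $m=1$ shows that $N_k(\vl)\neq0$ implies (i). Clearly (ii) implies (iii).

Assume $\eta_g=1$, and let $a\geq1$. Then ${\rm Aut}(E_g)$ acts trivially on the fibre of $\cL^a$, so $\cL^a$ has a non-zero section on the closed substack defined by $E_g$. By exactness of $\pi_*$, this extends to a section $f_a$ of $\pi_*\cL^a$ near $\pi(E_g)$. The coherent sheaf $\pi_*\cL^a$ is thus non-zero, and
\[
H^0(\gM,\cL^{a+jr})=H^0(\xM,\pi_*\cL^a\otimes\mathcal A^j)\neq0\qquad\text{for }j\gg0\,.
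\]
Taking $a=1,\dots,r$ gives (ii).

Moreover, all orbits in the Zariski-open set where $f_1^r\neq0$ are admissible. If $\dim\xM>0$, they form a continuum. Otherwise $\xM$ is a point and $f_1$ is a global section. In that case every non-zero section of $\cL$ is nowhere zero on $\gM^{ss}$, since its $r$-th power descends to $\xM$. Evaluation at $E_g$ is then injective, and so $N_k(\vl)=1$.
\end{proof}

Below, we use standard properties of Verlinde numbers, {\it cp.}\ \cite{Bea}. They obey factorisation, they are invariant under simple currents and under insertion of the zero weight, and for fixed weights and large $k$ they equal $\dim(\bigotimes_iV_{\la_i})^\G$. We also use
\begin{equation}\label{eq:semi}
N_k(\vl)\neq0\ \text{ and }\ N_l(\vec\mu)\neq0\quad\Longrightarrow\quad N_{k+l}(\vl+\vec\mu)\neq0\,,
\end{equation}
which follows by multiplying sections on the irreducible stack of bundles with full flags \cite{LS}.

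\section{Junctions without conformal blocks}\label{sec:counter}

By Theorem \ref{thm:crit}, a tuple violates (C1) as soon as
\begin{equation}\label{eq:hole}
N_k(\vl)=0\,,\qquad N_{2k}(2\vl)\neq0\,,\qquad N_{3k}(3\vl)\neq0\,.
\end{equation}
Our model for this pattern is the Klein four-group in $\SO(3)$. It fixes no vector, but it fixes the harmonic polynomials $x^2-y^2$ and $xyz$. Two lemmas of a classical nature transfer the pattern to Verlinde numbers.

Let $p$ be a point of the closed fundamental alcove, and let $K$ be the centraliser of $\exp p$. As simple roots of $K$ we take the $\alpha_i$ whose walls contain $p$, with $\alpha_0=-\theta$. Let $W_\tau$ be the irreducible $K$-module of highest weight $\tau$.

\begin{Lem}\label{lem:large}
Fix a dominant weight $\mu$ and a $K$-dominant weight $\tau$. For all sufficiently large $k$ with $kp\in P$, the weight $kp+\tau$ is integrable at level $k$, and
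\[
N_k\bigl(kp,\,\mu,\,(kp+\tau)^*\bigr)=\dim\Hom_K(W_\tau,V_\mu)\,.
\]
\end{Lem}

\begin{proof}
The affine Dynkin labels of $kp+\tau$ at the walls containing $p$ are the labels of $\tau$, and the others grow with $k$. This gives integrability. By the Kac--Walton formula \cite{Wal}, the left-hand side is
\[
\sum_v\,\det(v)\,{\rm mult}_\mu\bigl(v(kp+\tau+\rho)-kp-\rho\bigr)\,.
\]
Here $v$ runs over the affine Weyl group acting at level $k+h^\vee$, and ${\rm mult}_\mu$ is the weight multiplicity in $V_\mu$. Divided by $k+h^\vee$, both $kp+\tau+\rho$ and $kp+\rho$ tend to $p$. The weights of $V_\mu$ are bounded, so for large $k$ only the stabiliser of $p$ contributes. Its linear part is the Weyl group ${\rm W}_K$ of $K$. With $\rho'=\rho-h^\vee p$, the sum becomes
\[
\sum_{v\in{\rm W}_K}\det(v)\,{\rm mult}_\mu\bigl(v(\tau+\rho')-\rho'\bigr)\,.
\]
As $\rho'$ takes the value 1 on every simple coroot of $K$, this is Weyl's formula for the multiplicity of $W_\tau$ in $V_\mu$.
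\end{proof}

Now suppose that $\Ad_{\exp p}$ is an involution. Let $\mathfrak a$ be a maximal abelian subspace of its $(-1)$-eigenspace, and let $M$ be the centraliser of $\mathfrak a$ in $K$. Call $\mu$ \emph{spherical} if $V_\mu^K\neq0$. The next statement is known, {\it cp.}\ \cite{Kos}, and we include a short proof.

\begin{Lem}\label{lem:sph}
If $W_\tau^M=0$, then $W_\tau$ occurs in no $V_\mu$ with $\mu$ spherical. Given finitely many $\tau$ with $W^M_\tau\neq0$, there is a spherical $\mu$ such that all these $W_\tau$ occur in $V_{m\mu}$ for every $m\geq1$.
\end{Lem}

\begin{proof}
Consider the non-compact real form of $\G_\bC$ with maximal compact subgroup $K$, and a Borel subgroup adapted to its Iwasawa decomposition. By the Cartan--Helgason theorem \cite[Ch.\,V, Thm.\,4.1]{Hel}, $\mu$ is spherical if and only if $M$ fixes the highest-weight vector $v_\mu$. By the Iwasawa decomposition, $v_\mu$ generates $V_\mu$ under $K$. For spherical $\mu$, the map $f\mapsto(h\mapsto f(hv_\mu))$ therefore embeds $V_\mu^*$ in $C(K/M)$, with image $F_\mu$, say. The first claim follows by Frobenius reciprocity.

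The Cartan product gives $F_\mu F_{\mu'}\subset F_{\mu+\mu'}$, and the $K$-invariant functional gives $1\in F_\mu$. So the $F_\mu$ form a directed family, with $F_\mu\subset F_{m\mu}$, whose union is a unital algebra. This algebra is closed under complex conjugation, because $V_\mu$ and $v_\mu$ are real for the non-compact form. It separates points, because the stabiliser of $v_\mu$ in $K$ is $M$ when $\mu$ is regular with respect to the restricted roots. By the Stone--Weierstrass theorem it is dense. Being $K$-stable, it contains each of the finite-dimensional isotypic components of $C(K/M)$. This gives the second claim.
\end{proof}

\begin{Prop}\label{prop:three}
Let $\G$ be isomorphic neither to any $\SU(n)$ nor to $\Sp(2)$. At every sufficiently large even level there is a triple of weights satisfying \eqref{eq:hole}.
\end{Prop}

\begin{proof}
It suffices to find $p$ and $\tau$ such that $2p\in P$, $\Ad_{\exp p}$ is an involution, and
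\begin{equation}\label{eq:M}
W_\tau^M=0\,,\qquad W_{2\tau}^M\neq0\,,\qquad W_{3\tau}^M\neq0\,.
\end{equation}
Indeed, Lemma \ref{lem:sph} then provides a $\mu$ such that $W_{m\tau}$ occurs in $V_{m\mu}$ for $m=2,3$, but not for $m=1$. By Lemma \ref{lem:large}, the triple $\vl=(kp,\mu,(kp+\tau)^*)$ satisfies \eqref{eq:hole} for all large even $k$.

For $\G=\Sp(n)$ with $n\geq3$, take $2p=(1,\dots,1)$ in the standard coordinates on $P=\bZ^n$. Then $\exp p={\rm diag}({\rm i},\dots,{\rm i})$, $K={\rm U}(n)$, and $M$ is the group of diagonal sign matrices. The $M$-invariants of a module are spanned by the weight spaces with all coordinates even. Take $\tau=(1,1,0,\dots,0)$. The module $W_\tau=\Lambda^2\bC^n$ has no such weight. The module $W_{2\tau}$ has the weight $(2,2,0,\dots,0)$, and $W_{3\tau}$ has the weight $(2,2,2,0,\dots,0)$.

Each remaining group contains a copy of $\G_2$ which contains the highest-root subgroup $\SU(2)_\theta$ as its own long-root subgroup. This is seen from the chains
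\[
\G_2\subset\Spin(7)\subset\Spin(n)\quad(n\geq7)\,,\qquad\Spin(7)\subset{\rm F}_4\subset{\rm E}_6\subset{\rm E}_7\subset{\rm E}_8\,.
\]
Take $p=\theta/2$ and $\tau=-\theta$. Then $t=\exp p$ is the central involution of $\SU(2)_\theta$, and the roots of $K$ are $\pm\theta$ and the roots orthogonal to $\theta$. So $\mathfrak{su}(2)_\theta$ is an ideal in the Lie algebra of $K$, and the adjoint action on it gives a homomorphism $q:K\to\SO(3)$. The module $W_{m\tau}$ is the pullback along $q$ of the module of spin $m$.

The centraliser of $t$ in $\G_2$ is $\SO(4)$, and $\G_2/\SO(4)$ has rank 2. Thus $t$ inverts a maximal torus $A$ of $\G_2$, and we choose $\mathfrak a$ to contain the Lie algebra of $A$. Let $\Gamma\cong(\bZ/2\bZ)^2$ be the 2-torsion subgroup of $A$. It commutes with $t$ and lies in $\exp\mathfrak a$, so it is a central subgroup of $M$. The kernel of $q$ on $\SO(4)$ is the short-root $\SU(2)$, whose only involution is $t$. Since $t\notin A$, the image $q(\Gamma)$ is a Klein four-group. Such a group is its own centraliser in $\SO(3)$, so $q(M)=q(\Gamma)$. This proves \eqref{eq:M}.
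\end{proof}

\begin{Rem}
For $\G_2$ there is also a small example, which comes from a failure of saturation found in \cite{KM}. If $\varpi$ is the highest weight of the 7-dimensional module, then
\[
V_\theta\otimes V_\theta=V_0\oplus V_\theta\oplus V_{2\theta}\oplus V_{2\varpi}\oplus V_{3\varpi}\,.
\]
By \eqref{eq:semi}, the triple $(\theta,\theta,\varpi)$ satisfies \eqref{eq:hole} at all large levels.
\end{Rem}

\begin{Prop}\label{prop:five}
Let $\psi$ be the highest weight of the vector module $\bC^5$ of $\Sp(2)\cong\Spin(5)$. The tuple $(3\psi,\psi,\psi,\psi,\psi)$ satisfies \eqref{eq:hole} at all large levels.
\end{Prop}

\begin{proof}
The module $V_{a\psi}$ consists of the polynomial functions of degree $a$ on the null cone in $\bC^5$. The invariants of five null vectors are generated by their scalar products $b_{ij}$, $i\neq j$, and their determinant $\delta$. An invariant of multidegree $(3,1,1,1,1)$ has odd total degree, so it is $\delta$ times an invariant of multidegree $(2,0,0,0,0)$. It therefore vanishes. The non-zero invariants $b_{12}^2b_{13}^2b_{14}b_{15}b_{45}$ and $\delta\,(b_{12}b_{13}b_{14}b_{15})^2$ have twice and three times that multidegree.
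\end{proof}

\section{The unitary and symplectic survivors}\label{sec:pos}

\noindent{\bf The unitary groups.} Belkale's saturation theorem \cite{Bel} states the following for $\G=\SU(n)$: if \eqref{eq:root} holds and $N_{mk}(m\vl)\neq0$ for some $m\geq1$, then $N_k(\vl)\neq0$. An admissible orbit gives \eqref{eq:root} by Section \ref{sec:char}, and it gives the second hypothesis by Theorem \ref{thm:crit}. Hence (C1) holds for $\SU(n)$ at every valence.

\medskip

\noindent{\bf The group $\Sp(2)$ and three defect lines.} The integrable weights are the pairs of integers $\la=(x,y)$ with $k\geq x\geq y\geq0$, and all are self-dual. Put $s=x-y$ and $u=x+y$. The class $\cC_\la$ contains ${\rm diag}({\rm e}^{\pi{\rm i}x/k},{\rm e}^{\pi{\rm i}y/k})$, and its image in $\SO(5)$ has rotation angles $\pi s/k$ and $\pi u/k$. Condition \eqref{eq:root} says that $\sum_is_i$ is even.

The weights at level 1 are $0$, $\sigma=(1,0)$ and $\psi=(1,1)$. The triples with non-zero Verlinde number at that level are
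\[
(0,0,0)\,,\quad(0,\psi,\psi)\,,\quad(0,\sigma,\sigma)\,,\quad(\psi,\sigma,\sigma)
\]
and their permutations. We also need the triple ${\sf D}=(2\sigma,\psi,\psi)$, which has $N_2({\sf D})=1$. The use of such elementary couplings follows \cite{BCM}. Consider the following inequalities, for all $\{i,j,l\}=\{1,2,3\}$:
\begin{align}
&x_i\leq x_j+x_l\,,&&y_i\leq y_j+x_l\,,&&x_i+y_j+y_l\leq2k\,,\label{eq:a}\\
&u_i\leq u_j+u_l\,,&&u_1+u_2+u_3\leq4k\,,\label{eq:b}\\
&s_i-s_j\leq u_l\,,&&s_i-s_j\leq2k-u_l\,,&&s_1+s_2+s_3\leq2k\,.\label{eq:c}
\end{align}
Call a triple \emph{exceptional} if two of the $s_i$ vanish and $y_1+y_2+y_3$ is odd. Finally, let
\[
\Delta_E=\{\,a\in\bR^3\ |\ a_i\leq a_j+a_l\,,\ a_1+a_2+a_3\leq2E\,\}\subset[0,E]^3
\]
be the tetrahedron of the $\SU(2)$ fusion rules at level $E$.

\begin{Prop}\label{prop:sp3}
For a triple $\vl$ of weights of $\Sp(2)$, the following are equivalent:
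\begin{enumerate}
\item[(a)] $\xX_k(\vl)$ contains an admissible orbit;
\item[(b)] \eqref{eq:root} and \eqref{eq:a}--\eqref{eq:c} hold, and $\vl$ is not exceptional;
\item[(c)] $N_k(\vl)\neq0$.
\end{enumerate}
If \eqref{eq:root} and \eqref{eq:a}--\eqref{eq:c} hold for an exceptional triple with $s_2=s_3=0$, then the point $(y_1,y_2-\frac{s_1}2,y_3-\frac{s_1}2)$ lies in the interior of $\Delta_{k-s_1}$.
\end{Prop}

\begin{proof}
Theorem \ref{thm:crit} gives (c)$\Rightarrow$(a).

(a)$\Rightarrow$(b). Let $g_1g_2g_3=e$ act orthogonally on $\bR^n$. Given subspaces $U_i$ whose codimensions add up to less than $n$, there is a unit vector $v\in U_3$ with $g_3v\in U_2$ and $g_2g_3v\in U_1$. The angles by which $g_3,g_2,g_1$ move these three vectors are the sides of a spherical triangle. They obey the triangle inequalities, and their sum is at most $2\pi$.

On $\mathbb H^2=\bR^8$, an element of $\cC_\la$ moves every vector by an angle between $\pi y/k$ and $\pi x/k$, and each bound is attained on a subspace of dimension 4. Restricting one of the three vectors to such a subspace gives \eqref{eq:a}. On $\bR^5$, the element moves every vector by at most $\pi\min(u,2k-u)/k$. It moves the vectors of a hyperplane by at least $\pi s/k$, and those of a subspace of codimension 2 by at most $\pi s/k$. A hyperplane and a subspace of codimension 2 give the first two inequalities in \eqref{eq:c}, and three hyperplanes give the third.

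The first inequality in \eqref{eq:b} is the Agnihotri--Woodward inequality \cite{AW} for $\SU(4)\supset\Sp(2)$ attached to the intersection number $[{\rm pt}]\cdot1\cdot1=1$ on ${\rm Gr}(2,4)$. Replacing $g_j,g_l$ by $-g_j,-g_l$ sends $u_j,u_l$ to $2k-u_j,2k-u_l$ and gives the second.

Suppose that $s_2=s_3=0$. Then $g_2$ and $g_3$ each fix a 3-dimensional subspace of $\bR^5$, so the triple fixes a non-zero vector. Up to conjugation, it lies in $H=\Sp(1)\times\Sp(1)$, the centraliser of $z={\rm diag}(1,-1)$. As $H$ is 1-connected, we may take each $k\xi_i$ in Proposition \ref{prop:eta} to be $(x_i,y_i)$ or $(y_i,x_i)$. All the $s_i$ are even by \eqref{eq:root}, so $\eta_g(z)=(-1)^{y_1+y_2+y_3}$. Hence $\vl$ is not exceptional.

(b)$\Rightarrow$(c). Assume \eqref{eq:root} and \eqref{eq:a}--\eqref{eq:c}, and order the weights so that $s_1\geq s_2,s_3$. Define the integers
\begin{gather*}
d=\max\bigl(0,\tfrac12(s_1-s_2-s_3)\bigr)\,,\qquad s'=(s_1-2d,s_2,s_3)\,,\qquad n_i=\tfrac12(s'_j+s'_l-s'_i)\geq0\,,\\
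E=k-2d-n_1-n_2-n_3\,,\qquad b=(y_1,\,y_2-d,\,y_3-d)\,.
\end{gather*}
Subtract from $\vl$ first $d$ copies of ${\sf D}$, and then, for each $i$, $n_i$ level-1 triples with $\sigma$ in the positions $j,l$ and either $0$ or $\psi$ in the position $i$. What remains is $(a_1\psi,a_2\psi,a_3\psi)$ at level $E$, where $a$ can be any integer point of the box $R=\prod_i[b_i-n_i,b_i]$. If $a\in\Delta_E$ and $a_1+a_2+a_3$ is even, this remainder is a sum of $E$ triples of the types $(0,0,0)$ and $(0,\psi,\psi)$. Then $N_k(\vl)\neq0$ by \eqref{eq:semi}. It remains to find such a point $a$.

We claim that
\begin{equation}\label{eq:box}
E\geq0\,,\quad b_i\geq0\,,\quad b_i-n_i\leq E\,,\quad b_i-n_i\leq b_j+b_l\,,\quad\textstyle\sum_i(b_i-n_i)\leq2E\,.
\end{equation}
If $d=0$, these read $\sum_is_i\leq2k$, $y_i\geq0$, $x_i\leq k$ and \eqref{eq:b}, respectively. If $d>0$, then $n=(0,s_3,s_2)$ and $E=k-s_1\geq0$. The second and third conditions then read $y_1\geq0$, $x_1\leq k$ and $s_1-s_j\leq u_l\leq2k-s_1+s_j$ for $\{j,l\}=\{2,3\}$. The last two read $x_1\leq x_2+x_3$, $y_j\leq y_1+x_l$ and $x_1+y_2+y_3\leq2k$. This proves the claim.

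By the first three conditions in \eqref{eq:box}, $R'=R\cap[0,E]^3$ is a non-empty box with integer vertices. The complement of $\Delta_E$ in the cube is a disjoint union of four relatively open corners. If $R'$ missed $\Delta_E$, it would lie in one of them. For the corner $a_1>a_2+a_3$ this would mean
\[
\max(b_1-n_1,0)>\min(b_2,E)+\min(b_3,E)\,,
\]
which forces $b_1-n_1>b_2+b_3$. For the corner $\sum_ia_i>2E$, it would likewise force $\sum_i(b_i-n_i)>2E$. Both contradict \eqref{eq:box}, so $R$ meets $\Delta_E$.

Each facet of $\Delta_E$ is cut out of the cube by an equation $a_i-a_j-a_l=0$ or $a_1+a_2+a_3=2E$. On the integer points of $R'$, the left-hand side takes every integer value between its extremes. So if $R$ meets a facet, it does so in an integer point, and that point has even sum. Otherwise $R$ lies in the interior of $\Delta_E$. It then contains an integer point of even sum unless $R=\{b\}$ and $\sum_ib_i$ is odd. This happens exactly when $s_2=s_3=0$ and $\vl$ is exceptional, which also proves the last assertion.
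\end{proof}

\noindent{\bf The group $\Sp(2)$ and four defect lines.} By factorisation, we have to find an intermediate weight which couples to both pairs of weights.

\begin{Prop}\label{prop:sp4}
{\rm (C1)} holds for $\G=\Sp(2)$ and $\nu=4$.
\end{Prop}

\begin{proof}
Assume that there is an admissible orbit. If some $\la_i$ is $0$ or $k\psi$, then simple-current invariance reduces all the $N_{mk}(m\vl)$ to trivalent numbers, and Theorem \ref{thm:crit} and Proposition \ref{prop:sp3} apply. We exclude this case from now on.

Let $\Pi$ be the convex polygon of real points $\mu=(x,y)$, with $k\geq x\geq y\geq0$, for which $(\la_1,\la_2,\mu)$ satisfies \eqref{eq:a}--\eqref{eq:c}. Define $\Pi'$ in the same way from $\la_3,\la_4$. Let $\epsilon\in\{0,1\}$ be the common parity of $s_1+s_2$ and $s_3+s_4$, and put $\Lambda=\{\mu\in\bZ^2\ |\ s(\mu)\equiv\epsilon\bmod2\}$. Call a point of $\Pi\cap\Lambda$ a \emph{gap} of $\Pi$ if the corresponding triple is exceptional, and \emph{good} for $\Pi$ otherwise. We use the same terms for $\Pi'$. By Proposition \ref{prop:sp3}, we need a point which is good for both polygons.

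\emph{Step 1: $\Pi\cap\Pi'$ meets $\Lambda$.} By Theorem \ref{thm:crit}, $N_{mk}(m\vl)\neq0$ for some odd $m$. Factorisation gives a point $\mu_0\in\Pi\cap\Pi'$ with $m\mu_0\in\Lambda$. The lines $x\in\bZ$, $y\in\bZ$ and $u,s\in\epsilon+2\bZ$ triangulate the plane, each unit square being cut by the diagonal which joins its two corners in $\Lambda$. Every inequality defining $\Pi$ or $\Pi'$ is bounded by one of these lines, except for $s\geq0$ when $\epsilon=1$. The smallest closed cell containing $\mu_0$ therefore satisfies all of them, with that possible exception.

Since $m$ is odd, this cell is not a vertex outside $\Lambda$, so it has a vertex in $\Lambda$. If $\epsilon=1$, then $s(\mu_0)>0$, so the cell has a vertex with $s\geq1$. Either that vertex lies in $\Lambda$, or it has $s\geq2$ and an adjacent vertex of the cell lies in $\Lambda$ and has $s\geq1$. This completes Step 1. If $\epsilon=1$, there are no gaps and we are done. From now on $\epsilon=0$, and both polygons are unions of closed cells.

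\emph{Step 2: the neighbours of a gap.} We show that if $(x,y)$ is a gap of $\Pi$, then each of its diagonal neighbours $(x\pm1,y\pm1)$ with $s\geq0$ is good for $\Pi$. Gaps exist only if $s_1s_2=0$. If $s_1=s_2=0$, the inequalities defining $\Pi$ reduce to
\begin{equation}\label{eq:tri}
|y_1-y_2|\leq y\leq x\leq\min(y_1+y_2,\,2k-y_1-y_2)\,.
\end{equation}
The good points are those with $x\equiv y\equiv y_1+y_2\bmod2$. The outer bounds in \eqref{eq:tri} have this parity too, so they are strict at a gap, and the assertion follows.

If only one of $s_1,s_2$ vanishes, say $s_1=0$ and $s_2=2d>0$, then a gap has the form $(c,c)$. By Proposition \ref{prop:sp3}, $(y_2,y_1-d,c-d)$ is an interior point of $\Delta_{k-2d}$ with odd sum. Changing its last coordinate by $\pm1$ gives points of $\Delta_{k-2d}$ with even sum. Adding $d$ copies of ${\sf D}$ shows that $(c+1,c+1)$ and $(c-1,c-1)$ are good. Trading one copy of ${\sf D}$ for $(\sigma,0,\sigma)+(\sigma,\psi,\sigma)$ moves the last weight by $(1,-1)$, so
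\begin{equation}\label{eq:two}
(c+2,c)\ \text{ and }\ (c,c-2)\ \text{ are good.}
\end{equation}
Their midpoint $(c+1,c-1)$ lies in $\Pi$ and has $s\neq0$, so it is good as well. The same statements hold for $\Pi'$.

\emph{Step 3: if $s_4\neq0$, every point of $\Pi'\cap\Lambda$ has a diagonal neighbour in $\Pi'$.} Write each of $\la_3,\la_4$ as a sum of $k$ weights of level 1. By \eqref{eq:semi}, fusing the summands in pairs produces points of $\Pi'$. If $s_3\neq0$, we can pair $\sigma$ with $\sigma$, and the result may be either $0$ or $\psi$. If $s_3=0$, then $s_4\geq2$, and $\la_3$ has both $0$ and $\psi$ among its summands. At level 2, the weights $\sigma+\sigma$ and $0+\psi$ fuse to both $2\sigma$ and $\psi$. In either case $\Pi'$ contains two points differing by $(1,\pm1)$, so it lies in no line parallel to an axis. Every triangle with a vertex in $\Lambda$ has its diagonal edge at that vertex, so the assertion follows by convexity.

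\emph{Step 4: conclusion.} Suppose first that all the $s_i$ vanish. As neither triple containing $m\mu_0$ is exceptional, we have $y_1+y_2\equiv y_3+y_4\bmod2$. By \eqref{eq:tri}, the point $(c,c)$ with $c=\max(|y_1-y_2|,|y_3-y_4|)$ is then good for both polygons.

Otherwise, order the weights from the outset so that $s_4\neq0$, and so that $s_3\neq0$ unless $s_1=s_2=s_3=0$. By Steps 1--3, some $\mu\in\Pi'\cap\Lambda$ is good for $\Pi$. If $\mu$ is good for $\Pi'$, we are done. If not, then $s_3=0$, hence $s_1=s_2=0$, and $\mu=(c,c)$. Both points in \eqref{eq:two} are good for $\Pi'$. The outer bounds in \eqref{eq:tri} differ by $2\min(y_1,y_2,k-y_1,k-y_2)\geq2$, so one of these two points is also good for $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Inserting a zero weight changes none of the numbers $N_{mk}(m\vl)$. By Theorem \ref{thm:crit}, a counterexample to (C1) of valence $\nu$ therefore gives one of every higher valence. Propositions \ref{prop:three} and \ref{prop:five} supply counterexamples in all the cases excluded in part (1), and the present section proves (C1) in all the others.

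By Theorem \ref{thm:crit}, (C2) fails whenever $N_k(\vl)\geq2$. At large levels, $N_k(\rho,\rho,\theta)$ equals the rank of $\G$. For $\SU(2)$, four weights of spin $\frac12$ have Verlinde number 2 at every level $k\geq2$. Inserting zero weights covers all pairs $(\G,\nu)$ other than $(\SU(2),3)$. In that last case, a non-empty $\xX_k(\vl)$ is a single orbit, because a spherical triangle is determined by its sides. Theorem \ref{thm:crit} then gives (C2), in agreement with \cite{RS2}.
\end{proof}

Two questions are not addressed here. We have not determined the least level at which (C1) fails for a given group. Nor have we considered the further expectation of \cite{S1,S2} that the fusing matrices of the inter-bi-brane are related to those of the bulk theory.

\end{document}
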